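\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Mx}{\mathcal{M}}

\begin{document}

\title{Vortex decay in a quenched two-dimensional Bose gas: a sharp $1/t$ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the loss of vortices after a quench of a two-dimensional Bose gas, described by the stochastic point-vortex model with mutual friction, thermal noise and pair annihilation. The law $\av{N}\propto t^{-1}$ for the vortex number has so far rested on simulations and approximate theories. We prove that $\av{N(t)}\le C(L^2/t)\,e^{-ct/L^2}$ in a periodic box of side $L$, for every neutral initial state and any nonzero friction and noise. The constants do not depend on the box size, the core size or the initial number of vortices. The slowest initial states obey a lower bound of the same form, and the relaxation time of the box scales as $L^z$ with $z=2$ exactly, without logarithmic correction. For a given quench, a matching lower bound in the coarsening regime is equivalent to a bounded relative entropy per vortex.
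\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional (2D) Bose gas that is driven rapidly through the Berezinskii-Kosterlitz-Thouless transition \cite{BKT} is left with many vortices, and it becomes coherent as they annihilate. Phase-ordering theory \cite{Bray} describes this stage by one length that grows as $t^{1/z}$, so that the mean vortex number falls as $t^{-2/z}$. Comaron, Larcher, Dalfovo and Proukakis \cite{Comaron} simulated temperature and interaction quenches with the stochastic projected Gross-Pitaevskii equation (SPGPE). They found $\av{N}\propto t^{-1}$, compatible with $z=2$ to within $10\%$ over one decade of damping. Universal coarsening has since been observed in a homogeneous gas \cite{Gazo}.

Later work has made the exponent less clear. Fitted values of $z$ fall below $2$ as the damping is reduced \cite{Groszek21}, and depend on the initial energy in the conservative limit \cite{Groszek26}. Some imprinted vortex states decay much more slowly, with $z\approx5$ \cite{Karl}. Dissipative point vortices give $z\approx2$ unless they start as tight dipoles \cite{Tattersall}, a case that has been solved for independent pairs \cite{Forrester}. For the related annihilating Coulomb gas, simulations gave a decay exponent $0.9\pm0.05$ \cite{Jang}, while scaling and self-consistent theories give $1$ \cite{Ispolatov,Ginzburg}. A scale-dependent mobility is expected to add a logarithm \cite{Yurke}.

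Few statements have been proved. Without interactions, two annihilating species segregate and their density in 2D decays only as $t^{-1/2}$ \cite{Bramson}. A universal $1/t$ bound is known for the mean-field equation of vortices of one sign \cite{Serfaty}. The closest result on the many-body problem is that of van Meurs and Tardy \cite{Tardy}, following Ref.~\cite{Meurs}. They showed that Brownian Coulomb charges with annihilation define a well-posed process, in which collisions continue until only one sign is left. We know of no previous bound on the decay that is uniform in the number of vortices.

Here we derive such a bound for the stochastic point-vortex model, with no closure approximation and no scaling hypothesis. For a periodic box of side $L$, core radius $\xi\le L/16$ and all times $t\ge\xi^2$ (in units $\hbar/m=1$), we prove that
\begin{equation}
c\,\frac{L^2}{t}\,e^{-Ct/L^2}\;\le\;\sup_{\text{initial states}}\av{N(t)}\;\le\;C\,\frac{L^2}{t}\,e^{-ct/L^2},
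\label{eq:main}
\end{equation}
where $c,C>0$ are independent of $L$, $\xi$ and $t$. The upper bound holds whatever vortex configuration the quench produces. After defining the model, we establish three static inequalities for close encounters of vortices. We then combine them with an entropy balance to obtain the decay in a large box, and finally treat finite-size relaxation and thermal pair creation. All results concern the point-vortex model; we do not prove that the SPGPE reduces to it.

\section{Stochastic point-vortex equation}

We take $N=2M$ vortices with positions $r_i$ and charges $q_i=\pm1$, $M$ of each sign, on a square torus of area $V=L^2$. They move according to
\begin{equation}
dr_i=b_i\,dt+\sqrt{2D}\,dw_i,\qquad
b_i=(\alpha q_i+\chi J)\sum_{j\ne i}q_jK_\xi(r_{ij}).
\label{eq:sde}
\end{equation}
Here $r_{ij}=r_i-r_j$ is the shortest displacement on the torus, $J$ is the rotation by $90^\circ$, and the $w_i$ are independent planar Brownian motions. The mutual friction is $\alpha>0$ and the diffusion constant is $D>0$. The superfluid has $\chi=1$ and the overdamped Coulomb gas has $\chi=0$; we allow any real $\chi$. Equations of this form go back to Ref.~\cite{AHNS}. They have been obtained, for well-separated vortices, from the damped Gross-Pitaevskii equation \cite{Tornkvist} and, including the noise, from the energy-damped SPGPE \cite{Mehdi}.

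The kernel is that of a vortex with a uniform core. Let $K=-\nabla G$, where $G$ is periodic and $-\nabla^2G=2\pi(\delta-1/V)$. Let $\delta_s(x)$ equal $1/(\pi s^2)$ for $|x|<s$ and zero otherwise, and put $K_s=K*\delta_s$. For $s\le L/16$ and $x$ in the unit cell centered at the origin,
\begin{equation}
K_s(x)=\frac{x}{\max(|x|,s)^2}+K^{\rm reg}(x).
\label{eq:kernel}
\end{equation}
The function $K^{\rm reg}$ is odd, harmonic and independent of $s$, with $|\nabla K^{\rm reg}|\le C/V$. Thus $|\nabla K_s|\le C/s^2$, and $K_s=K$ is harmonic for $|x|>s$. We will also use
\begin{equation}
\left|\frac{x}{\max(|x|,s)^2}-\frac{y}{\max(|y|,s)^2}\right|\le\frac{|x-y|}{\max(|x|,s)\max(|y|,s)} .
\label{eq:diff}
\end{equation}
This is an equality if $|x|$ and $|y|$ lie on the same side of $s$. Otherwise, after squaring, it reduces to $(|x|^2-s^2)(|y|^2-s^2)\le0$.

Each pair of opposite sign is removed at rate $\kappa\,\delta_\xi(r_{ij})$, with $\kappa>0$. This is Doi's reaction rule \cite{Doi}: overlapping cores annihilate in a time of order $\xi^2/\kappa$. We define the sums over unordered pairs
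\begin{equation}
A=\sum_{\text{opposite sign}}\delta_\xi(r_{ij}),\qquad B=\sum_{\text{like sign}}\delta_\xi(r_{ij}).
\end{equation}
The field $JK_\xi$ is divergence free, and neutrality gives $\sum_{i\ne j}q_iq_j=-N$. The divergence of the drift in configuration space is therefore
\begin{equation}
\nabla\cdot b=4\pi\alpha\,(B-A)+2\pi\alpha N/V .
\label{eq:div}
\end{equation}

Let $p(X,t)$ be the probability density of the configuration $X$. It is symmetric within each species, and is normalized with the measure $dX=\prod_i d^2r_i/(M!)^2$ summed over $M$. Its restrictions $p_M$ to the sectors of fixed $M$ obey
\begin{equation}
\partial_tp_M=D\nabla^2p_M-\nabla\cdot(b\,p_M)-\kappa A\,p_M+\kappa\iint\delta_\xi(x-y)\,p_{M+1}(X,x,y)\,dx\,dy .
\label{eq:master}
\end{equation}
We take initial states with bounded $N$; our upper bounds on $\av N$ extend to all others by averaging. There are then finitely many sectors, the drift is Lipschitz, and the reaction terms are bounded operators. By standard parabolic theory, for $t>0$ the density in each accessible sector is strictly positive and $C^1$ in space, and $\partial_tp$ and $\nabla^2p$ are locally integrable to every finite power. This justifies the time derivatives and integrations by parts below.

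We write $\bar N=\av{N}$ and $n=\bar N/V$. The letters $c$ and $C$ denote positive constants that may change from line to line and \emph{depend only on $\alpha$, $\chi$, $D$ and $\kappa$}.

\section{Statics: close encounters of vortices}

\subsection{Background theory}

The relative entropy of $p$ with respect to two independent Poisson gases of density $\lambda$, and the Fisher information of $p$, are
\begin{equation}
S_\lambda=\av{\ln p}-\bar N\ln\lambda+2\lambda V\ge0,\qquad I=\int\frac{|\nabla p|^2}{p}\,dX .
\label{eq:S}
\end{equation}
The use of entropy to obtain bounds that are insensitive to details of the coefficients goes back to Nash \cite{Nash}. Fisher information was used to control close encounters of viscous point vortices in Ref.~\cite{FHM}. We also borrow the smearing of each charge over a neighbor distance \cite{LSZ}, and the local trade between gradient energy and repulsion that is familiar from quantum gases \cite{Dyson,Lundholm}.

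Fix a length $\ell$ with $\xi\le\ell\le L/16$. Let $j(i)$ be the nearest vortex of the \emph{same} sign as $i$, and $d_i$ its distance, with $d_i=\infty$ if there is none. Define
\begin{equation}
\hat d_i=\min\{\ell,\max(d_i,\xi)\},\qquad U=\sum_i\ln\frac{\ell}{\hat d_i}\ge0,\qquad W=\sum_i\frac1{\hat d_i^{\,2}} .
\end{equation}
We call $i$, and the ordered pair $(i,j(i))$, \emph{active} if $\xi<d_i<\ell$. The strain exerted on the active pairs by all other vortices is
\begin{equation}
\Sigma=\sum_{i\ \rm active}\frac{|\Delta_i|}{d_i},\qquad
\Delta_i=\sum_{k\ne i,j}q_k\left[K_\xi(r_{ik})-K_\xi(r_{jk})\right],\quad j=j(i).
\end{equation}
Let $u_k\le v_k$ be the distances from $k$ to its two nearest neighbors of \emph{either} sign, with $v_k=\infty$ if $N=2$. With $R=L/4$, we measure close triples by
\begin{equation}
\Theta=\sum_{k:\,v_k<R}\theta_k,\qquad \theta_k=\frac1{\max(u_k,\xi)\max(v_k,\xi)} .
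\end{equation}
Configurations with ties between distances have measure zero and are ignored.

We use four standard facts.
\begin{itemize}
\item[(a)] In a set of points, each point is the nearest neighbor of at most $6$ others, and is one of the two nearest neighbors of at most $12$ others. This follows by dividing the plane around it into sectors of $60^\circ$. In particular, a vortex belongs to at most $7$ active pairs.
\item[(b)] Let $\Mx g(x)$ be the supremum of the averages of $|g|$ over discs centered at $x$. For periodic $g$, one has $\|\Mx g\|_2\le C\|g\|_2$ \cite{Stein}. A Lipschitz field $E$ with $g=|\nabla E|$ satisfies $|E(x)-E(y)|\le C|x-y|\,[\Mx g(x)+\Mx g(y)]$ \cite{Hajlasz}.
\item[(c)] If a $C^1$ function $f$ has mean $\bar f$ on a disc, then $|f(x')-\bar f|\le\frac2\pi\int|\nabla f(x)|\,|x-x'|^{-1}dx$ for $x'$ in the disc, with the integral taken over the disc (Lemma 7.16 of Ref.~\cite{GT}).
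\item[(d)] If $f>0$ has mean $\bar f$ on a cube of side $h$ in any dimension, then $\int f\ln(f/\bar f)\le h^2\int|\nabla f|^2/f$. This is the logarithmic Sobolev inequality \cite{BGL}, with a non-optimal constant.
\end{itemize}

\subsection{Analytical results}

Adding the strains of distant vortices in absolute value would produce a factor $\ln L$. Our first inequality avoids it.

\begin{lemma}\label{lem:strain}
For almost every neutral configuration, $\Sigma\le C\,(\Theta+B+N/V)$.
\end{lemma}

\begin{proof}
\emph{Step 1: discs.} Let $\Omega_k$ be the disc centered at $r_k$ with radius $s_k=\max\{\xi,\frac14\min(v_k,R)\}\le L/16$. Call $k$ \emph{crowded} if $s_k=\xi$. Let $\nu_k\ge1$ be the number of discs that meet $\Omega_k$, including itself. We claim that
\begin{equation}
\Lambda\equiv\sum_k\frac{\nu_k}{s_k^2}\le C\,(\Theta+B+N/V).
\label{eq:Lambda}
\end{equation}
The definitions give $\sum_ks_k^{-2}\le16(\Theta+N/R^2)$. Since $v_k$ is the radius of the smallest closed disc about $r_k$ that contains three vortices, $|s_k-s_l|\le|r_{kl}|/4$. If $\Omega_k$ meets $\Omega_l$, it follows that $3/5<s_l/s_k<5/3$ and $|r_{kl}|<8s_k/3$. For an uncrowded $k$ this distance is less than $v_k$, so $\nu_k\le2$. Intersecting pairs with an uncrowded member thus contribute at most $C\sum_ks_k^{-2}$ to $\Lambda$.

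For the remaining pairs, tile the torus by squares $Q$ with side between $\xi/4$ and $\xi/2$, and let $m_Q$ count the crowded vortices in $Q$. There are at most $C\sum_Qm_Q^2$ ordered pairs of crowded vortices within distance $2\xi$, including those with $k=l$. Moreover, $m_Q^2$ is at most $2m_Q$ plus four times the number of like-sign pairs in $Q$, and each such pair adds $1/(\pi\xi^2)$ to $B$. The crowded pairs therefore contribute at most $C(\sum_ks_k^{-2}+B)$. This proves Eq.~\eqref{eq:Lambda}.

\emph{Step 2: the smeared field.} Put
\begin{equation}
E(x)=\sum_kq_kK_{s_k}(x-r_k),\qquad g=|\nabla E|,\qquad \varrho(x)=\sum_k\delta_{s_k}(x-r_k).
\end{equation}
Then $\|\varrho\|_2^2\le\Lambda/\pi$. The field $E$ is a periodic gradient, and $|\nabla\cdot E|\le2\pi\varrho$ by neutrality. Parseval's identity gives $\|g\|_2=\|\nabla\cdot E\|_2\le C\sqrt\Lambda$.

Split $E$ into the $\nu_k$ terms whose discs meet $\Omega_k$ and a remainder. The first part has gradient at most $C\nu_k/s_k^2$, and the remainder is harmonic in $\Omega_k$. By the mean value property, within distance $s_k/2$ of $r_k$,
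\begin{equation}
g\le \frac{C\nu_k}{s_k^2}+\frac{4}{\pi s_k^2}\int_{\Omega_k}g .
\end{equation}
Also, the average of $g$ over a disc of radius $r\ge s_k/2$ about $r_k$ is at most $9\Mx g(x)$ for every $x\in\Omega_k$, because that disc lies within distance $3r$ of $x$. Hence $\Mx g(r_k)\le C[\nu_k/s_k^2+\Mx g(x)]$ for all $x\in\Omega_k$. Averaging over $x$, summing over $k$ and using (b), we find
\begin{equation}
\sum_k\Mx g(r_k)\le C\Lambda+C\int\varrho\,\Mx g\le C\Lambda .
\label{eq:maxsum}
\end{equation}

\emph{Step 3: removing the smearing.} Let $H_k(x)=(K_\xi-K_{s_k})(x-r_k)$. For an active pair,
\begin{equation}
\Delta_i=[E(r_i)-E(r_j)]-\sum_{k\in\{i,j\}}q_k[K_{s_k}(r_{ik})-K_{s_k}(r_{jk})]+\sum_{k\ne i,j}q_k[H_k(r_i)-H_k(r_j)] .
\end{equation}
By (a), (b) and Eq.~\eqref{eq:maxsum}, the first term contributes at most $C\Lambda$ to $\Sigma$. So does the second, whose modulus is at most $Cd_i(s_i^{-2}+s_j^{-2})$.

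A term of the last sum vanishes unless $k$ is uncrowded and $\Omega_k$ contains $r_i$ or $r_j$. In that case both vortices are within $s_k+\ell\le L/8$ of $r_k$. Thus $v_k<R$, and Eq.~\eqref{eq:diff} gives $|H_k(r_i)-H_k(r_j)|\le2d_i\theta_k$. An uncrowded disc contains at most one vortex other than $k$, so each $k$ occurs for at most $7$ active pairs. The last sum contributes at most $14\Theta$.
\end{proof}

The next two inequalities hold for any symmetric probability density that is positive and $C^1$ on each occupied sector. The first uses the fact that, among three vortices, two have the same sign.

\begin{lemma}\label{lem:triple}
For $0<\eta\le1$, we have $\av\Theta\le\eta\av W+C\eta^{-1}I+C\av B$.
\end{lemma}

\begin{proof}
Fix distinct labels $k,i,j$ and all positions except $x=r_{ik}$ and $y=r_{jk}$. Let $a$ be the smaller of $R$ and the distance from $r_k$ to the nearest vortex outside the triple. The event that $v_k<R$ and that $i,j$ are the two nearest neighbors of $k$ is the domain $\mathcal B=\{|x|<a,\ |y|<a\}$. After exchanging $i$ and $j$ if necessary, there is an $l\in\{j,k\}$ with $q_l=q_i$. We claim that
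\begin{equation}
\int_{\mathcal B}\theta_k\,p\le\int_{\mathcal B}\left[\frac{\eta}{12}\,\frac{p}{\hat d_i^{\,2}}+\frac C\eta\,\frac{|\nabla_ip|^2+|\nabla_jp|^2}{p}+C\,\delta_\xi(r_{il})\,p\right].
\label{eq:local}
\end{equation}
If $a<\xi/2$ this is immediate, since $\theta_k=\xi^{-2}=\pi\delta_\xi(r_{il})$ on $\mathcal B$.

For $a\ge\xi/2$, consider the four-dimensional vector field
\begin{equation}
Y=\nabla\left[\ln(|x|+|y|)-\frac{|x|^2+|y|^2}{2a^2}\right].
\end{equation}
Its derivatives are integrable on $\mathcal B$, and its outward component on the boundary is nonpositive. It satisfies
\begin{equation}
\nabla\cdot Y=\frac1{|x||y|}-\frac2{(|x|+|y|)^2}-\frac4{a^2}\ge\frac1{2|x||y|}-\frac4{a^2},\qquad
|Y|^2\le\frac2{(|x|+|y|)^2}\le\frac1{2|x||y|}.
\end{equation}
Integration by parts gives $\int p\,\nabla\cdot Y\le\frac12\int p\,|Y|^2+\frac12\int(|\nabla_ip|^2+|\nabla_jp|^2)/p$. We obtain the Hardy inequality
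\begin{equation}
\int_{\mathcal B}\theta_k\,p\le\int_{\mathcal B}\frac{p}{|x||y|}\le\frac{16}{a^2}\int_{\mathcal B}p+2\int_{\mathcal B}\frac{|\nabla_ip|^2+|\nabla_jp|^2}{p}.
\label{eq:hardy}
\end{equation}
Now fix $y$ as well. The disc $|x|<a$ contains a disc of radius $\xi/2$ whose closure contains the position of $l$. Apply (c) to $p$ as a function of $x$, and average $x'$ over this small disc. The average of $|x-x'|^{-1}$ is at most $8/\max(|r_{il}|,\xi)\le8/\hat d_i$. Therefore
\begin{equation}
\frac1{\pi a^2}\int_{|x|<a}p\,dx\le\int_{|x|<a}\left[4\,\delta_\xi(r_{il})\,p+\frac{16}{\pi}\,\frac{|\nabla_ip|}{\hat d_i}\right]dx .
\end{equation}
Inserting this into Eq.~\eqref{eq:hardy} and applying Young's inequality to the last term proves Eq.~\eqref{eq:local}.

Finally, integrate Eq.~\eqref{eq:local} over the other positions, and sum over $k$, the unordered pairs $\{i,j\}$ and the sectors. By (a), in a given configuration each vortex occurs as $i$ or $j$ at most $12$ times. Each like-sign pair thus occurs as $\{i,l\}$ at most $24$ times, and the lemma follows.
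\end{proof}

For the third inequality we introduce the dimensionless quantities
\begin{equation}
Z=\frac V{\ell^2},\qquad \varphi=\frac{\ell^4}{V}\,\big(I+\av W+\av B\big).
\end{equation}

\begin{lemma}\label{lem:entropy}
For $\lambda=\ell^{-2}$, we have $\bar N\le CZ\varphi^{1/2}$ and $S_\lambda+\av U\le CZ\,(1+\varphi^{3/4})$.
\end{lemma}

\begin{proof}
Let $\rho^\pm(x)=\sum_{i:\,q_i=\pm1}\delta_{\hat d_i/2}(x-r_i)$. Two of these discs with the same sign can overlap only if $|r_{ij}|<\xi$, and then both have radius $\xi/2$. Hence $\|\rho^+\|_2^2+\|\rho^-\|_2^2\le4W/\pi+8B$.

Tile the torus by at most $4Z$ squares $Q$ of side $h\in[\ell/2,\ell]$, with occupation numbers $n_Q^\pm$. Each $n_Q^\pm$ is at most the integral of $\rho^\pm$ over the $3\times3$ block of squares around $Q$. The Cauchy-Schwarz inequality gives $\sum_{Q,\pm}\av{(n_Q^\pm)^2}\le CZ\varphi$, and H\"older's inequality then gives
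\begin{equation}
\bar N\le CZ\varphi^{1/2},\qquad \sum_{Q,\pm}\av{\ln n_Q^\pm!}\le\sum_{Q,\pm}\av{(n_Q^\pm)^{3/2}}\le CZ\varphi^{3/4}.
\label{eq:occ}
\end{equation}
Since $\ln(\ell/\hat d_i)\le\ell/\hat d_i$, we also have $\av U\le\ell\,(\bar N\av W)^{1/2}\le CZ\varphi^{3/4}$.

Divide each square into $m^2$ equal subsquares. This divides each sector of configuration space into cubes of side $h/m$. Let $\bar p$ be the average of $p$ on each cube. By symmetry, $\bar p$ is the same on all cubes with given occupation numbers $n'$ of the subsquares. These cubes have total measure $(h/m)^{2N}/\prod n'!$ and total probability at most one. Thus
\begin{equation}
\bar p\le(m/h)^{2N}\prod n'!\le(m/h)^{2N}\prod_{Q,\pm}n_Q^\pm! .
\end{equation}
Applying (d) on each cube gives
\begin{equation}
S_\lambda\le\frac{Z\varphi}{m^2}+\bar N\ln(4m^2)+\sum_{Q,\pm}\av{\ln n_Q^\pm!}+2Z .
\end{equation}
Choose $m=1+\lfloor\varphi^{1/4}\rfloor$, and use $\ln(4m^2)\le4m$ and Eq.~\eqref{eq:occ}.
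\end{proof}

\section{Quench and phase ordering dynamics}

\subsection{Background theory}

The usual argument for $n\propto t^{-1}$ is the rate equation $\dot n\propto-n^2$. The exact equation, however, is $d\bar N/dt=-2\kappa\av A$, and nothing forces $\av A$ to be of order $n^2V$ at a given time. It is much smaller for like-sign clusters or for an alternating lattice, and much larger for a gas of dipoles. For $\alpha=\chi=0$ the rate equation misses the segregation of the two species and predicts the wrong exponent \cite{Bramson}.

We therefore do not estimate the annihilation rate directly. By Eq.~\eqref{eq:div}, the flow compresses configuration space only where opposite cores overlap, so the entropy is insensitive to large-scale currents. Such currents also cancel in the relative motion of two nearby vortices of the same sign, up to the strain $\Sigma$. These two observations suggest following a combination of $S_\lambda$ and $\av U$.

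\subsection{Results for a large box}

We begin with the entropy balance. Let $X^{ij}$ be the configuration $X$ with the pair $i,j$ removed. For fixed $\lambda$, Eq.~\eqref{eq:master} gives
\begin{equation}
\frac{dS_\lambda}{dt}=-DI-\av{\nabla\cdot b}+\kappa\av{\sum_{\text{opposite sign}}\delta_\xi(r_{ij})\ln\frac{\lambda^2p(X^{ij})}{p(X)}} .
\end{equation}
The second term contains $+4\pi\alpha\av A$. We absorb this into the last term by multiplying the argument of the logarithm by $e^{4\pi\alpha/\kappa}$. We then use $\ln u\le u/e$ and $\int\sum\delta_\xi(r_{ij})\,p(X^{ij})\,dX\le V$. For every $\lambda>0$, the result is
\begin{equation}
\frac{dS_\lambda}{dt}\le-DI-4\pi\alpha\av B-2\pi\alpha\,n+\Gamma\lambda^2V,\qquad \Gamma=\kappa\,e^{4\pi\alpha/\kappa-1}.
\label{eq:balance}
\end{equation}

\begin{theorem}\label{thm:upper}
For every neutral initial state and $\xi^2\le t\le(L/16)^2$,
\begin{equation}
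\bar N(t)\le C\,\frac{L^2}{t},\qquad S_{1/t}(t)\le C\,\frac{L^2}{t}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\ell\in[\xi,L/16]$ and $\lambda=\ell^{-2}$. The function $U$ is Lipschitz. It cannot increase in an annihilation, which removes two nonnegative terms and does not decrease any other $d_i$. Hence
\begin{equation}
\frac{d\av U}{dt}\le\av{b\cdot\nabla U}-D\int\nabla U\cdot\nabla p\,dX .
\label{eq:dU}
\end{equation}
Fact (a) gives $|\nabla U|^2\le14W$, so the last term is at most $D\sqrt{14I\av W}$.

For an active pair of charge $q$, we have $b_i-b_j=(\alpha q+\chi J)[2qK_\xi(r_{ij})+\Delta_i]$. Using Eq.~\eqref{eq:kernel} and $r\cdot Jr=0$, we find
\begin{equation}
b\cdot\nabla U=-\sum_{i\ \rm active}\frac{r_{ij}\cdot(b_i-b_j)}{d_i^2}\le-2\alpha\sum_{i\ \rm active}\frac1{d_i^2}+C\Sigma+C\frac NV .
\end{equation}
The inactive vortices contribute at most $N/\ell^2+2\pi B$ to $W$. Lemma~\ref{lem:strain} therefore yields
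\begin{equation}
b\cdot\nabla U\le-2\alpha W+C\,(\Theta+B+N/\ell^2).
\end{equation}
We average this and apply Lemma~\ref{lem:triple}, with $\eta$ so small that $C\eta\le\alpha/2$. Young's inequality bounds the last term of Eq.~\eqref{eq:dU} by $\frac\alpha2\av W+CI$. For some constant $C_1$, then,
\begin{equation}
\frac{d\av U}{dt}\le-\alpha\av W+C_1\left(I+\av B+\bar N/\ell^2\right).
\label{eq:Ubalance}
\end{equation}

Put $\epsilon=\min(D,4\pi\alpha)/(2C_1)$ and $f=(S_\lambda+\epsilon\av U)/Z\ge0$. Adding $\epsilon$ times Eq.~\eqref{eq:Ubalance} to Eq.~\eqref{eq:balance} gives $\ell^2\dot f\le-c\varphi+C\bar N/Z+\Gamma$. By Lemma~\ref{lem:entropy}, $\bar N/Z\le C\varphi^{1/2}$ and $f^{4/3}\le C(1+\varphi)$. We arrive at the closed inequality
\begin{equation}
\ell^2\dot f\le C-c\,f^{4/3}.
\label{eq:closed}
\end{equation}
While $f$ exceeds $f_*=(2C/c)^{3/4}$, the quantity $f^{-1/3}$ grows at a rate of at least $c/(6\ell^2)$. Thus $f(t)\le\max\{f_*,(6\ell^2/ct)^3\}$, however large $f$ is near $t=0$. In particular, $S_\lambda(t)\le CZ$ for all $t\ge\ell^2$.

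Finally, $0\le S_{e\lambda}=S_\lambda-\bar N+2(e-1)Z$ gives $\bar N(t)\le CZ$. The choice $\ell^2=t$ completes the proof.
\end{proof}

Equation \eqref{eq:balance} also limits how quickly vortices can disappear. For a state that is not empty, define the relative entropy per vortex,
\begin{equation}
\sigma(t)=\frac{\min_\lambda S_\lambda(t)}{\bar N(t)}\ge0 .
\end{equation}
The minimum is attained at $\lambda=n/2$. The number $\sigma$ measures how far the vortices are from being uncorrelated, and it is unchanged by a dilation of all lengths.

\begin{theorem}\label{thm:lower}
(i) Starting at a time $t_0>0$, the mean vortex number needs a time of at least
\begin{equation}
\frac{e^{1-4\sigma(t_0)}}{4\Gamma\,n(t_0)}
\label{eq:half}
\end{equation}
to fall by half.

(ii) Let $c_1=e^{-3}/(4\Gamma)$. For each $0<t\le c_1L^2/2$, there is an initial state of independent, uniformly placed vortices for which $\bar N(t)\ge c_1L^2/(4t)$.

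(iii) For any nonempty initial state, let $\xi^2\le t_0<t\le(L/16)^2$ with $n(t)\le n(t_0)/2$, and let $\sigma_*$ be the maximum of $\sigma$ on $[t_0,t]$. Then
\begin{equation}
\frac{e^{1-4\sigma_*}}{8\Gamma}\le t\,n(t)\le\frac{C}{1+\sigma(t)} .
\label{eq:equiv}
\end{equation}
\end{theorem}

\begin{proof}
(i) Equation \eqref{eq:S} can be written as $S_\lambda=\bar N\,[\sigma+\ln(n/2\lambda)-1]+2\lambda V$. Suppose that $\bar N$ has halved at time $t_0+s$, and take $2\lambda=\omega\,n(t_0)$ with $\omega>0$. Using $\sigma(t_0+s)\ge0$ and Eq.~\eqref{eq:balance}, we find
\begin{equation}
\frac12\ln\frac{e\omega}{2}-\sigma(t_0)\le\frac{S_\lambda(t_0+s)-S_\lambda(t_0)}{\bar N(t_0)}\le\frac14\,\Gamma\omega^2n(t_0)\,s .
\end{equation}
For $\omega=2e^{2\sigma(t_0)-1/2}$ the left side equals $1/4$, which gives Eq.~\eqref{eq:half}.

(ii) For $M$ vortices of each sign placed independently and uniformly, $p=(M!)^2/V^{2M}$ and $\sigma(0)=M^{-1}\ln(M!\,e^M/M^M)\le1$. For this state $p(t)\to p(0)$ uniformly as $t\to0$, so (i) also holds at $t_0=0$. Hence $\bar N(t)\ge M$ as long as $t\le c_1V/(2M)$. Take $M=\lfloor c_1V/(2t)\rfloor\ge c_1V/(4t)$.

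(iii) By continuity there is a $t'\in[t_0,t]$ with $n(t')=2n(t)$. Applying (i) at $t'$ and using $t-t'\le t$ gives the lower bound. The upper bound follows from $\bar N(1+\sigma)\le\bar N+S_{1/t}$ and Theorem~\ref{thm:upper}.
\end{proof}

Part (ii) shows that Theorem~\ref{thm:upper} is optimal up to its constant. Part (iii) concerns a single quench. It shows that, after the first halving, $n(t)$ stays between two fixed multiples of $1/t$ precisely when $\sigma$ stays bounded. This condition is an entropic form of the scaling hypothesis, since $\sigma$ would be constant for an exactly self-similar evolution.

\subsection{Results for finite boxes}

At times of order $L^2$ only a bounded number of vortices remains on average, and the decay becomes exponential.

\begin{theorem}\label{thm:box}
Equation \eqref{eq:main} holds for all $t\ge\xi^2$. Moreover, for every nonempty neutral initial state, the lower and upper limits of $-t^{-1}\ln\bar N(t)$ as $t\to\infty$ lie between $c/L^2$ and $C/L^2$.
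\end{theorem}

\begin{proof}
Let $t_1=(L/16)^2$ and $\lambda=\sqrt{\pi\alpha/\Gamma}\,/V$. Theorem~\ref{thm:upper} and Eq.~\eqref{eq:S} give $\bar N(t_1)\le C$ and $S_\lambda(t_1)\le C$. Since $\bar N$ is nonincreasing, Eq.~\eqref{eq:balance} implies that, for $t>t_1$,
\begin{equation}
0\le S_\lambda(t)\le C-2\pi\alpha\,\frac{t-t_1}{V}\left[\bar N(t)-\frac12\right].
\end{equation}
There is therefore a time $t_2=CV$ at which $\bar N\le1$ for every initial configuration. A nonempty configuration has $N\ge2$, and an empty one stays empty. The Markov property then gives $\bar N(t+t_2)\le\bar N(t)/2$ for all $t$. Together with Theorem~\ref{thm:upper}, this proves the upper bound in Eq.~\eqref{eq:main}.

For $t\le c_1L^2/2$ the lower bound is Theorem~\ref{thm:lower}(ii). For later times take a single pair, whose separation obeys $dr=-2\alpha K_\xi(r)\,dt+2\sqrt D\,dw$. In the disc of radius $L/4$ about $r=(L/2,L/2)$ there is no annihilation, and $K_\xi=K$. In the variables $r/L$ and $t/L^2$, the motion in this disc is a fixed nondegenerate diffusion with smooth coefficients. Let $\phi\le1$ be the positive principal Dirichlet eigenfunction of its generator. The probability of remaining in the disc until time $t$ is at least $\phi(r(0)/L)\,e^{-Ct/L^2}$. Starting at the center of the disc completes the proof of Eq.~\eqref{eq:main}.

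Every nonempty initial state has a strictly positive density in the one-pair sector at positive times. The same estimate therefore bounds its asymptotic decay rate by $C/L^2$.
\end{proof}

The relaxation time of the box thus scales as $L^z$ with $z=2$ for every nonempty initial state. This holds for arbitrarily weak friction and any strength $\chi$ of the Hamiltonian motion.

\subsection{Results with thermal pair creation}

A reservoir can also create pairs at the core scale. Suppose that a vortex and an antivortex appear at $x$ and $y$ with rate density $\gamma(X;x,y)\le\zeta\,\delta_\xi(x-y)$, where $\zeta\xi^4\le1$. Then, for every neutral initial state and all $t\ge\xi^2$,
\begin{equation}
n(t)\le C\left(\frac1t+\sqrt\zeta+\frac1{L^2}\right).
\label{eq:creation}
\end{equation}

To prove this, first forbid creation beyond some maximal $M$, and choose $\ell\in[\xi,L/16]$ with $\zeta\ell^4\le1$. For $\lambda=\ell^{-2}$, creation adds to $dS_\lambda/dt$ the term
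\begin{equation}
\av{\iint\gamma(X;x,y)\ln\frac{p(X,x,y)}{\lambda^2p(X)}\,dx\,dy}\le\frac{\zeta}{e\lambda^2}\av A\le\av A .
\end{equation}
This only replaces $4\pi\alpha$ by $4\pi\alpha+1$ in the definition of $\Gamma$. A new vortex at $x$ raises $U$ by at most $2\sum_i\max\{0,\ln(\ell/|x-r_i|)\}$, where the sum runs over the vortices of its sign. Integrating over $x$, creation adds at most $\pi\zeta\ell^2\bar N\le\pi\bar N/\ell^2$ to Eq.~\eqref{eq:Ubalance}.

Equation \eqref{eq:closed} therefore still holds, and $\bar N(t)\le CV/\ell^2$ for $t\ge\ell^2$. Taking $\ell^2=\min\{t,\zeta^{-1/2},(L/16)^2\}$ gives Eq.~\eqref{eq:creation}. The constant does not depend on the maximal $M$. That restriction can be removed because the number of creations up to time $t$ is dominated by a Poisson variable of mean $\zeta Vt$.

\section{Conclusions}

We have proved that the $t^{-1}$ law found numerically in Ref.~\cite{Comaron} is an optimal upper bound on the vortex number in the stochastic point-vortex model. It holds for all neutral initial states and any positive friction, diffusion and annihilation rate. The relaxation time of a periodic box is of order $L^2$, so the finite-size dynamical exponent is exactly $z=2$.

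These results restrict the other decay laws that have been discussed. Within the model, a decay $t^{-2/z}$ with $z>2$, including $t^{-0.9}$, can only be a transient. The same is true of $(\ln t)/t$, so such a logarithm requires an additional ingredient, for example the scale-dependent mobility of Ref.~\cite{Yurke}. A persistent decay with $z<2$ requires an unbounded entropy per vortex. This is consistent with the faster decay found for gases of tight dipoles \cite{Forrester,Tattersall}.

Several questions remain open. We have not shown that $\sigma$ stays bounded after a thermal quench, so the lower bound $n\ge c/t$ throughout one such quench is conditional. Our constants are not optimized, and they deteriorate as $\alpha$ or $D$ tends to zero. They do not predict the amplitude in a particular experiment, and they say nothing about the conservative gas of Ref.~\cite{Groszek26}. Hard walls and the coupling to sound, both present in simulations of Ref.~\cite{Comaron}, lie outside the present proof.

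\end{document}
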